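\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\adim}{dim_A}
\DeclareMathOperator{\ldim}{dim_L}
\DeclareMathOperator{\ubdim}{\overline{dim}_B}
\DeclareMathOperator{\lbdim}{\underline{dim}_B}
\DeclareMathOperator{\Dim}{\mathbf{dim}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\newcommand{\ee}{\mathbf e}
\newcommand{\st}{{\star}}
\newcommand{\ci}{{\circ}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title[Prescribed dimensions for attractors]{Prescribed dimensions for attractors of differentiable bi-Lipschitz iterated function systems}
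\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge1$, we determine which values the lower, Hausdorff, lower box, upper box and Assouad dimensions can take simultaneously on the attractor of a bi-Lipschitz iterated function system on $\R^d$. Unless the attractor is a point, the only restrictions are that the five numbers lie in $[0,d]$ in the usual order and that the Hausdorff dimension is positive. Every such quintuple is attained by a strongly separated system of two everywhere differentiable maps. This answers two questions of Baker, Banaji, Feng, Lai and Xiong.

On the line we also determine the quintuples attained by $C^1$ systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A finite family $\{\phi_i\}$ of contractions of $\R^d$ is called an iterated function system (IFS). By Hutchinson's theorem \cite{Hutch81}, exactly one non-empty compact set $E$, the {\bf attractor}, satisfies $E=\bigcup_i\phi_i(E)$. The IFS is {\bf strongly separated} if this union is disjoint, and {\bf bi-Lipschitz} if there is $A>0$ with $|\phi_i(x)-\phi_i(y)|\ge A|x-y|$ for all $i$ and all $x,y\in\R^d$. We call it {\bf differentiable} if each $\phi_i$ is differentiable at every point of $\R^d$. We study the quintuple
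\[
\Dim E=(\ldim E,\ \hdim E,\ \lbdim E,\ \ubdim E,\ \adim E)
\]
of lower, Hausdorff, lower box, upper box and Assouad dimensions.

For smooth conformal systems the three middle entries agree. This was shown by Falconer \cite{Falco89} for self-similar sets, by Barreira \cite{Barreira} and by Gatzouras and Peres \cite{GatPe97} for $C^1$ conformal repellers, and by Feng and Hu \cite{FenHu09} for weakly conformal $C^1$ IFSs with arbitrary overlaps. For general compact sets these entries can be prescribed; see Spear \cite{Spear} and Nilsson and Wingren \cite{NW}. They can also differ for infinitely generated conformal systems \cite{MU1999,BanRu24} and for invariant sets of non-conformal maps \cite{McMul84,Jurga23}.

Baker, Banaji, Feng, Lai and Xiong \cite[Theorem~1.3]{BBFLX} found a pair of bi-Lipschitz contractions of $\R$ whose attractor has five different dimensions. With a second construction they showed that the two box dimensions can be prescribed \cite[Remark~6.4]{BBFLX}. In \cite[Section~1.5]{BBFLX} they raised the following questions.

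\begin{ques}\label{q-1}
Can all five dimensions of the attractor of a bi-Lipschitz IFS be prescribed?
\end{ques}

\begin{ques}\label{q-2}
Must the Hausdorff and lower box dimensions agree for the attractor of a differentiable IFS on $\R$?
\end{ques}

They also asked whether the attractor of a differentiable IFS on $\R^d$ can fail to have a box dimension. Banaji \cite{Banaji} has since shown that it can: there are self-affine sets with distinct Hausdorff, lower box and upper box dimensions in $\R^3$, and strongly separated ones in $\R^4$. Those examples rely on non-conformality, which is not available on the line. In a related direction, Nicks and Rose \cite{NR} prescribed the Hausdorff and packing dimensions of Julia sets of uniformly quasiregular maps.

\subsection{Attractors with prescribed dimensions}

Our main result describes all attainable quintuples, in every ambient dimension and including all cases of equality.

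\begin{thm}\label{t:main}
Let $d\ge1$ and $l,h,u,v,a\in\R$. The following are equivalent.
\begin{itemize}
\item[(i)] $0\le l\le h\le u\le v\le a\le d$ and $h>0$.
\item[(ii)] Some bi-Lipschitz IFS on $\R^d$ has an attractor $F$ with more than one point and $\Dim F=(l,h,u,v,a)$.
\item[(iii)] Some strongly separated, differentiable, bi-Lipschitz IFS on $\R^d$ consisting of two maps has an attractor $F$ with $\Dim F=(l,h,u,v,a)$.
\end{itemize}
If {\rm(i)} holds and $h=v$, then the two maps in {\rm(iii)} can be taken to be $C^1$.
\end{thm}

This settles Question~\ref{q-1} and answers Question~\ref{q-2} in the negative. It also shows that a differentiable IFS on the line can have an attractor with no box dimension.

We outline the construction. It starts from a Cantor set of dimension $h$. Next to each generating cube we attach two much smaller cubes, called satellites, in which the construction starts again. The satellites are small enough that, on their own, they would not raise the Hausdorff or box dimensions. A point is now described by a sequence of blocks of digits, separated by visits to satellites. Along a \emph{countdown}, that is, a run of blocks of lengths $k,k-1,k-2,\dots$, we use the weaker contraction belonging to dimension $u$ or $v$. A countdown of total length $n$ visits only $O(\sqrt n)$ satellites, so it raises the box dimensions by the full amount. When the countdown is broken, the next satellite is shrunk by enough to cancel the gain. Every countdown must end, so the Hausdorff dimension remains $h$. As a satellite shrinks we move it towards the Cantor set that carries it, which protects the lower dimension. The values $l$ and $a$ are produced by a few digits at the end of each block.

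Several ingredients have precedents. That many small copies can raise the box dimension without raising the Hausdorff dimension is familiar from infinite systems \cite{MU1999,BanRu24}. As in \cite[Section~3]{BBFLX}, we obtain the contractions by sending gaps to gaps and comparing lengths before and after a letter is prefixed. We smooth them by integrating a continuous function across the gaps, as Bowen did in \cite{Bo75}.

\subsection{Further results}

On the line, differentiability in Theorem~\ref{t:main} cannot be improved to continuous differentiability. We can say exactly what this extra regularity costs.

\begin{thm}\label{t:C1}
There is a $C^1$ bi-Lipschitz IFS on $\R$ whose attractor $F$ has more than one point and satisfies $\Dim F=(l,h,u,v,a)$ if and only if
\[
0\le l\le h=u=v\le a\le1\quad\text{and}\quad h>0.
\]
In that case the IFS can be chosen strongly separated and with two maps.
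\end{thm}

The necessity of $h=u=v$ is due to Feng and Hu \cite{FenHu09}. Ruan, Sun and Yin \cite{RSY} showed that the attractor of a $C^1$ bi-Lipschitz IFS need not be uniformly perfect, which corresponds to $l=0$.

\subsection{Dynamical interpretation}

Inverting the two maps gives a differentiable expanding map with a repeller of prescribed dimensions.

\begin{cor}\label{c:dyn}
Let $(l,h,u,v,a)$ satisfy Theorem~\ref{t:main}{\rm(i)}. Then there are an everywhere differentiable Lipschitz map $f\colon\R^d\to\R^d$, a Cantor set $F$, a bounded open set $U\supset F$, and constants $c>1$ and $\delta>0$ such that
\begin{itemize}
\item[(i)] $|f(x)-f(y)|\ge c|x-y|$ whenever $x\in U$ and $|x-y|<\delta$;
\item[(ii)] $F=f(F)=f^{-1}(F)\cap U$;
\item[(iii)] $\Dim F=(l,h,u,v,a)$.
\end{itemize}
\end{cor}

\subsection{Open questions}

For $d\ge2$ we do not determine which quintuples with $h<v$ are attained by $C^1$ systems; compare \cite[Open Problem~1.6]{Banaji} for affine systems. One may also ask which Assouad spectra and intermediate dimensions can accompany a given quintuple.

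\subsection{Structure of the paper}

Section~\ref{S-2} fixes notation. In Section~\ref{S-3} we construct a Cantor set $\E$. Section~\ref{S-4} shows that a bi-Lipschitz copy of $\E$ is the attractor of two differentiable maps, and Section~\ref{S-5} computes the dimensions of $\E$. The results stated above are deduced in Section~\ref{S-6}.

\section{Notation and definitions of the dimensions}\label{S-2}

Let $B(x,R)$ denote a closed ball, and let $N_\rho(E)$ be the least number of sets of diameter at most $\rho$ that cover $E$. For a non-empty compact set $E\subset\R^d$, the {\bf lower} and {\bf upper box dimensions} are the lower and upper limits of $\log N_\rho(E)/\log(1/\rho)$ as $\rho\to0$. The {\bf Assouad dimension} is the infimum of those $s$ for which there is $C>0$ with
\[
N_\rho(E\cap B(x,R))\le C(R/\rho)^s\qquad\text{for all }x\in E,\ 0<\rho<R<1.
\]
The {\bf lower dimension} is the supremum of those $s$ for which the reverse inequality holds with some $C>0$. For Hausdorff dimension see \cite{Falconer2014}. All five dimensions are bi-Lipschitz invariant, and for compact $E$
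\begin{equation}\label{e:order}
0\le\ldim E\le\hdim E\le\lbdim E\le\ubdim E\le\adim E\le d;
\end{equation}
see \cite{Fraser}.

We write $X\lesssim Y$ or $X=O(Y)$ if $X\le CY$. The constant $C$ may depend on the parameters of the construction and on an exponent $s$, but never on words, points or scales. We often use the following consequence of volume comparison: if $E$ meets $n$ disjoint cubes of side $\gtrsim\rho$, then $N_\rho(E)\gtrsim n$.

Throughout,
\[
Q=[-1,1]^d,\quad\Omega=\{-1,1\}^d,\quad M=2^d,\quad\one=(1,\dots,1),\quad\ee=(1,0,\dots,0),
\]
and $J$ is the reflection that changes the sign of the first coordinate. An element $\ii\in\Omega$ is regarded as a letter, as a vertex of $Q$, and as the linear map of coordinatewise multiplication by $\ii$. We write $\Omega^*=\bigcup_{j\ge0}\Omega^j$. A word $\omega$ has length $|\omega|$, and $\omega^-$ is $\omega$ with its last letter deleted. Finally,
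\[
r_s=2^{-d/s}\quad(s>0),\qquad r_0=0.
\]
Thus $Mr_s^s=1$ for $s>0$, and $r_s\le1/2$ for $s\le d$.

\section{The construction}\label{S-3}

In Sections~\ref{S-3}--\ref{S-5} we fix $(l,h,u,v,a)$ satisfying Theorem~\ref{t:main}(i).

\subsection{Parameters}

For integers $j\ge0$ and $k\ge1$ put
\[
\theta_j=1-\frac1{\sqrt{j+4}},\qquad\delta_j=\frac{e^{-2\sqrt j}}{200},\qquad\zeta_k=\frac{\sqrt{k+4}\,\log(k/r_h)}{k}.
\]
Fix $k_0\ge2$ such that $\zeta_k\le1/20$ for all $k\ge k_0$. Let $L_i=2^{4^i}$ for $i\ge1$. Set $s(k)=v$ if $k\in\bigcup_i[L_i,2L_i]$, and $s(k)=u$ otherwise. For $k\ge k_0$ and $0\le j<k$, define $p_{k,j}$ by
\begin{equation}\label{e:p}
r_he^{p_{k,j}}=\begin{cases}
r_{s(k)},&\text{if }j<k-\log k,\\
r_a,&\text{if }j\ge k-\log k\text{ and $k$ is even},\\
\max\{r_l,r_h/k\},&\text{if }j\ge k-\log k\text{ and $k$ is odd}.
\end{cases}
\end{equation}
Put $p_{k,j}=0$ if $k<k_0$ or $j\ge k$. For $k\ge1$ we have $|p_{k,j}|\le\log(k/r_h)$ and
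\begin{equation}\label{e:P}
P_k\coloneqq\frac1k\sum_j|p_{k,j}|\le\log\frac{r_v}{r_h}+\frac{\log k\cdot\log(k/r_h)}k.
\end{equation}
So $(P_k)$ is bounded, and $P_k\to0$ if $h=v$.

There are two more parameters, $\epsilon,\eta\in(0,1/8]$. We require that
\begin{equation}\label{e:eps}
\sum_{j,t\ge0}\bigl(\epsilon e^{-\sqrt j}4^{-t}\bigr)^h\le\frac12.
\end{equation}
In Section~\ref{S-4} we impose further upper bounds, first on $\epsilon$ and then on $\eta$.

\subsection{States, words and cubes}

An {\bf ordinary state} is a quadruple $(m,k,j,G)$, where $m,k,j\ge0$ are integers and $G\in\R$. Informally, $j$ is the position in the current block, $k$ and $m$ are the lengths of the two preceding blocks, and $G$ is the gain that has not yet been cancelled. To such a state we attach the numbers
\begin{equation}\label{e:data}
\begin{gathered}
g=\min\{1,m/k\}\,p_{k,j},\qquad\lambda=\theta_jr_he^g,\qquad\gamma=1-2\lambda,\\
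\sigma_\ci=\delta_j\min\{1,e^{\sqrt j-G}\},\qquad
\sigma_\st=\begin{cases}\delta_j,&\text{if }j=k-1,\\ \sigma_\ci,&\text{otherwise},\end{cases}
\end{gathered}
\end{equation}
where $g=0$ if $k=0$. Since $r_he^g$ lies between $r_h$ and $r_he^{p_{k,j}}$,
\begin{equation}\label{e:bounds}
\theta_jr_l\le\lambda\le\theta_jr_a,\qquad\gamma\ge(j+4)^{-1/2}\ge100\,\delta_j.
\end{equation}

There is one further state, denoted by $\dagger$. The alphabet is $\Omega\cup\{\st,\ci\}$. The following table lists the letters that may be read in each state, the resulting state, and a similarity attached to the transition.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{state}&\text{letter}&\text{new state}&\text{similarity }x\mapsto\\ \hline
(m,k,j,G)&\ii\in\Omega&(m,k,j+1,G+g)&\ii(\lambda x+(1-\lambda)\one)\\
&\st,\ \ j=k-1&(k,j,0,G)&\epsilon\sigma_\st x+(\gamma-2\sigma_\st)\one\\
&\st,\ \ j\ne k-1&(k,j,0,0)&\epsilon\sigma_\st x+(\gamma-2\sigma_\st)\one\\
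&\ci&\dagger&\epsilon\sigma_\ci Jx-(\gamma-2\sigma_\ci)\one\\ \hline
\dagger&\st&(0,0,0,0)&\eta x+\ee/2\\
&\ci&\dagger&Jx/4
\end{array}
\]
A star read as in the second row is called {\bf punctual}; it lowers $k$ by one. Every other occurrence of $\st$ or $\ci$ is a {\bf reset}. The letter $\ci$ and the state $\dagger$ serve only to reduce the number of maps to two.

A {\bf word} is a string that can be read starting from $(0,0,0,0)$. Its state is the state reached at the end, and the word is {\bf ordinary} if this state is not $\dagger$. Let $T_\omega$ be the composition of the similarities along $\omega$, with the first one outermost. Let $\ell(\omega)$ be its ratio and let $Q_\omega=T_\omega(Q)$.

Let $\tau$ be ordinary. The cubes $Q_{\tau\ii}$ occupy the corners of $Q_\tau$. The {\bf satellites} $Q_{\tau\st}$ and $Q_{\tau\ci}$ lie in the {\bf central cube} $T_\tau(\gamma Q)$. More precisely, their enlargements $\widehat Q_{\tau c}\coloneqq T_{\tau c}(\epsilon^{-1}Q)$ are
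\begin{equation}\label{e:hat}
\widehat Q_{\tau\st}=T_\tau\bigl([\gamma-3\sigma_\st,\gamma-\sigma_\st]^d\bigr),\qquad
\widehat Q_{\tau\ci}=T_\tau\bigl([-\gamma+\sigma_\ci,-\gamma+3\sigma_\ci]^d\bigr).
\end{equation}
By \eqref{e:bounds}, these are disjoint and lie in the interior of the central cube. It follows that the children of $Q_\tau$ are disjoint subcubes of $Q_\tau$, and this is also true in state $\dagger$. Moreover $\ell(\omega)\le2^{-|\omega|}$. Hence
\[
\E=\bigcap_{n\ge0}\ \bigcup_{|\omega|=n}Q_\omega
\]
is a Cantor set, and the coding map $\pi$ from infinite words to $\E$ is a bijection.

For ordinary $\tau$ put
\[
K_\tau=\bigcap_{n\ge0}\ \bigcup_{z\in\Omega^n}Q_{\tau z}\subset\E.
\]
This set contains the vertices of all $Q_{\tau z}$, $z\in\Omega^*$. In particular it contains the vertices of the central cube. However small a child of $Q_\tau$ is, it is close to one of them: for each letter $c$ there is $\ii\in\Omega$ with
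\begin{equation}\label{e:attach}
Q_{\tau c}\subset B\bigl(T_\tau(\gamma\ii),\,3\sqrt d\,\epsilon^{-1}\ell(\tau c)\bigr).
\end{equation}

\section{A copy of $\E$ as the attractor of two differentiable maps}\label{S-4}

The aim of this section is the following.

\begin{prop}\label{p:two}
For suitable $\epsilon$ and $\eta$, some bi-Lipschitz image $F$ of $\E$ is the attractor of a strongly separated, differentiable, bi-Lipschitz IFS $\{\psi_0,\psi_1\}$ on $\R^d$. If $h=v$, both maps are $C^1$.
\end{prop}

The main step is to extend the map $\pi(x)\mapsto\pi(\one x)$ to $\R^d$.

\subsection{The effect of prefixing a letter}

If $\omega$ is a word then so is $\one\omega$, and one is ordinary exactly when the other is. The maps $T_\omega$ and $T_{\one\omega}$ have the same orthogonal part. Therefore
\[
S_\omega=T_{\one\omega}\circ T_\omega^{-1}
\]
has linear part $\kappa(\omega)I$, where $\kappa(\omega)=\ell(\one\omega)/\ell(\omega)$. For ordinary $\omega$ put $\mu=2\gamma-3\sigma_\st-3\sigma_\ci$, and mark with a prime the quantities belonging to $\one\omega$. The {\bf slopes} of $\omega$ are the four numbers
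\[
\kappa(\omega),\qquad\kappa(\omega)\frac{\sigma_\st'}{\sigma_\st},\qquad\kappa(\omega)\frac{\sigma_\ci'}{\sigma_\ci},\qquad\kappa(\omega)\frac{\mu'}{\mu}.
\]

A {\bf root} is a word $w=z_0\st z_1\st$ with $z_0,z_1\in\Omega^*$, $|z_0|<|z_1|$ and $|z_1|\ge k_0$. Write $k(w)=|z_1|$. Only finitely many roots have a given value of $k(w)$. Let $\mathcal P(w)$ consist of $w$ and all words obtained from it by appending letters of $\Omega$ and punctual stars. A word is {\bf active} if it lies in $\Omega^*$ or in some $\mathcal P(w)$. An {\bf entrance} is an active word that is empty or ends in $\st$. Since punctual stars lower $k$, each $\mathcal P(w)$ contains only finitely many entrances.

\begin{lem}\label{l:compare}
There is $c_0>0$, independent of $\epsilon$ and $\eta$, such that the following hold.
\begin{itemize}
\item[(i)] If $\omega$ is not active, then $S_{\omega c}=S_\omega$ for every letter $c$ that can follow $\omega$.
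\item[(ii)] All slopes of active words lie in $[c_0,3/5]$.
\item[(iii)] If $\omega$ is an entrance, then the four slopes of $\omega z$, $z\in\Omega^j$, depend only on $j$ and have a common limit as $j\to\infty$.
\item[(iv)] Fix $j$. At the words $wz$, with $w$ a root and $z\in\Omega^j$, the ratios $\lambda'/\lambda$, $\sigma_\st'/\sigma_\st$ and $\sigma_\ci'/\sigma_\ci$ tend to $1$ as $k(w)\to\infty$.
\item[(v)] If $h=v$, then the slopes of all words in $\mathcal P(w)$ equal $\kappa(w)+o(1)$, uniformly as $k(w)\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{e:bounds}, $\mu/(2\gamma)$ lies in $[0.97,1]$ and tends to $1$ as $j\to\infty$. We follow the states of $\omega$ and $\one\omega$ as $\omega$ grows. Once they coincide they do so forever, and then the conclusion of (i) holds. This happens, in particular, as soon as $\ci$ is read.

{\it Before the first star.} For $\omega\in\Omega^j$ the states are $(0,0,j,0)$ and $(0,0,j+1,0)$. Thus $\kappa(\omega)=\theta_jr_h\in[r_h/2,r_h]$, and for $c\in\{\st,\ci\}$
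\[
\frac{\sigma_c'}{\sigma_c}=\frac{\delta_{j+1}}{\delta_j}\in[e^{-2},1],\qquad\sqrt{\frac{j+4}{j+5}}\le\frac{\gamma'}\gamma\le1.
\]
This gives (ii) for these words, and (iii) for the empty entrance, with limit $r_h$.

{\it Between the first two stars.} Let $\omega=z_0\st z$ with $z_0\in\Omega^m$ and $z\in\Omega^j$. The states are $(0,m,j,0)$ and $(0,m+1,j,0)$. In both, $g=0$ and $\sigma_\st=\sigma_\ci=\delta_j$. So the similarities agree and (i) holds here. For $w=z_0\st z_1\st$ it follows that
\begin{equation}\label{e:root}
S_w=S_{z_0\st},\qquad r_h/(2e^2)\le\kappa(w)\le r_h.
\end{equation}

{\it After the second star.} Let $k=|z_1|$. The states of $w$ and $\one w$ are $(m,k,0,0)$ and $(m+1,k,0,0)$. If $w$ is not a root, then $m\ge k$ or $k<k_0$. In that case $g'=g$ and $G'=G$ throughout the next block, so the similarities agree, and the states coincide after the next letter outside $\Omega$.

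Suppose that $w$ is a root. Then $g'-g=p_{k,j}/k$ at $wz$, $z\in\Omega^j$. After a further star the first three coordinates of the states agree, so $g'=g$. A star is punctual for both words or for neither, and a reset makes the states equal. This completes the proof of (i).

For $\omega\in\mathcal P(w)$ let $\Delta=G'-G$. By the previous paragraph, $\Delta$ is a partial sum of $\sum_{j<k}p_{k,j}/k$, and
\[
\kappa(\omega)=\kappa(w)e^\Delta,\qquad|\Delta|\le P_k,\qquad e^\Delta\le1/(2r_h).
\]
By \eqref{e:data}, each $\sigma_c'/\sigma_c$ lies between $1$ and $e^{-\Delta}$. So the first three slopes lie between $\kappa(w)$ and $\kappa(w)e^\Delta$. By \eqref{e:root} and \eqref{e:P}, they are at most $1/2$ and bounded away from $0$. Since $2\lambda,2\lambda'\le1$, we have $|\gamma'-\gamma|\le|g'-g|$. The right side vanishes unless $j<k$, so \eqref{e:bounds} gives
\[
|\gamma'/\gamma-1|\le\zeta_k\le1/20.
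\]
Hence $\mu'/\mu\in[0.9,1.1]$, and (ii) follows.

Along a block, once $j$ is large we have $g=g'=0$ and $\sqrt j\ge\max\{G,G'\}$. The four slopes are then equal and constant, which proves (iii). At $wz$ with $z\in\Omega^j$ we have $|g'-g|\le\zeta_k$ and $|\Delta|\le j\zeta_k$, which proves (iv). If $h=v$ then $P_k\to0$. So $e^\Delta$, $\sigma_c'/\sigma_c$ and $\gamma'/\gamma$ tend to $1$ uniformly on $\mathcal P(w)$. As $\sigma_c\le\gamma/100$, so does $\mu'/\mu$. This proves (v).
\end{proof}

\subsection{Extension over one block}

We use the following condition on a map $\Phi\colon\R^d\to\R^d$ that is differentiable everywhere:
\begin{equation}\label{e:mono}
\|D\Phi(x)\|\le\tfrac23,\qquad\langle D\Phi(x)y,y\rangle\ge\tfrac12c_0|y|^2\qquad\text{for all }x,y\in\R^d.
\end{equation}
By the mean value theorem it implies $\frac12c_0|x-y|\le|\Phi(x)-\Phi(y)|\le\frac23|x-y|$. The image of $\Phi$ is then closed, and it is open by invariance of domain. So $\Phi$ is a bi-Lipschitz homeomorphism of $\R^d$. Its inverse is differentiable, and is $C^1$ if $\Phi$ is.

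\begin{lem}\label{l:block}
If $\epsilon$ is small enough in terms of $c_0$ and $d$, then for each entrance $\omega$ there is a $C^1$ map $\Phi_\omega$, independent of $\eta$, that satisfies \eqref{e:mono} and the following.
\begin{itemize}
\item[(i)] $\Phi_\omega=S_\omega$ outside $T_\omega\bigl((2\epsilon)^{-1}Q\bigr)$.
\item[(ii)] For $z\in\Omega^*$ and $c\in\{\st,\ci\}$, we have $\Phi_\omega(Q_{\omega z})=Q_{\one\omega z}$, and $\Phi_\omega=S_{\omega zc}$ on $\widehat Q_{\omega zc}$.
\item[(iii)] For roots $w$, we have $\|\Phi_w-S_w\|_\infty=o(\ell(w))$ as $k(w)\to\infty$.
\item[(iv)] If $h=v$, then $\|D\Phi_\omega-\kappa(w)I\|_\infty\to0$ as $k(w)\to\infty$, uniformly over the entrances $\omega\in\mathcal P(w)$.
\end{itemize}
\end{lem}

\begin{proof}
{\it Step 1: a map of the line.} We have $T_\omega^{-1}(K_\omega)=Z^d$ and $T_{\one\omega}^{-1}(K_{\one\omega})=(Z')^d$ for symmetric Cantor sets $Z,Z'\subset[-1,1]$. Both have Lebesgue measure zero, since $2\lambda\le\theta_j$ and $\prod_j\theta_j=0$.

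For $z\in\Omega^j$, each coordinate of $T_\omega^{-1}\circ T_{\omega z}$ is an affine map of the line. It sends $(-\gamma,\gamma)$ onto a gap of $Z$ of level $j$, and it is determined by that gap. Cut the closed gap into five {\it pieces} at the images of
\[
-\gamma+\sigma_\ci,\qquad-\gamma+3\sigma_\ci,\qquad\gamma-3\sigma_\st,\qquad\gamma-\sigma_\st.
\]
Do the same for $Z'$. The pieces for $Z$ and $Z'$ correspond in an order-preserving way. The {\it stretch} of a piece is the length of the corresponding piece for $Z'$ divided by its own length. It equals a slope of $\omega z$ divided by $\kappa(\omega)$. We also regard $[-2,-1]$ and $[1,2]$ as pieces of level $0$ and stretch $1$. By Lemma~\ref{l:compare}(iii), the stretches of level $j$ converge to a number $D$.

Define $\varphi=D$ on $Z$ and $\varphi=1$ outside $(-2,2)$. On the second and fourth pieces of each gap let $\varphi$ equal the stretch. On every other piece the values of $\varphi$ at the endpoints are now given. We let $\varphi$ be continuous on the piece, affine on two short end intervals and constant between them, with mean equal to the stretch. For a piece of level $j$ put $\beta=(100+j+|\omega|)^{-1}$. We take the end intervals so short that they fill at most a proportion $\beta$ of the piece, and that the constant is within a factor $1+\beta$ of the stretch.

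The function $\varphi$ is continuous on $\R$, because $\sup|\varphi-D|$ over the gaps of level $j$ tends to $0$. By Lemma~\ref{l:compare}(ii),
\begin{equation}\label{e:varphi}
0.99\,c_0\le\kappa(\omega)\varphi\le0.61.
\end{equation}
Put $f(x)=-1+\int_{-1}^x\varphi$. As $Z$ and $Z'$ are null sets, $f$ maps every piece and every generating interval for $Z$ onto its counterpart for $Z'$. It is the identity outside $[-2,2]$, so $\|f-\id\|_\infty\le4$.

{\it Step 2: the map $\Phi_\omega$.} Let $f^\times(x)=(f(x_1),\dots,f(x_d))$. Fix a smooth function $\chi\colon\R^d\to[0,1]$ that equals $1$ on $\frac14Q$ and vanishes outside $\frac12Q$. Set
\[
\widetilde f(x)=x+\chi(\epsilon x)\bigl(f^\times(x)-x\bigr),\qquad\Phi_\omega=T_{\one\omega}\circ\widetilde f\circ T_\omega^{-1}.
\]
Then (i) is clear. The matrix $D\widetilde f$ is the sum of the diagonal matrix $(1-\chi)I+\chi Df^\times$ and a matrix of norm at most $C_d\,\epsilon\|f-\id\|_\infty$, where $C_d$ depends only on $d$. Since $D\Phi_\omega$ is orthogonally conjugate to $\kappa(\omega)D\widetilde f$, \eqref{e:varphi} gives \eqref{e:mono} for small $\epsilon$.

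On $Q$ we have $\widetilde f=f^\times$, so $\Phi_\omega(Q_{\omega z})=Q_{\one\omega z}$. By \eqref{e:hat}, $T_\omega^{-1}(\widehat Q_{\omega zc})$ is a product of second pieces, or of fourth pieces, of the same level. So $\Phi_\omega$ maps $\widehat Q_{\omega zc}$ affinely onto $\widehat Q_{\one\omega zc}$, with a positive multiple of $I$ as its linear part. The only such map is $S_{\omega zc}$. This proves (ii).

{\it Step 3: the limits.} Let $\omega=w$ be a root, fix $j_0$, and let $k(w)\to\infty$. By Lemma~\ref{l:compare}(iv), $f$ moves the endpoints of the pieces of level less than $j_0$ by $o(1)$. On these pieces $f$ is within $o(1)$ of an affine map, by \eqref{e:varphi} and since $\beta\le1/k(w)$. The rest of $[-2,2]$ consists of intervals of length at most $2^{1-j_0}$, and $f$ is increasing. Hence $\limsup\|f-\id\|_\infty\le2^{1-j_0}$. As $j_0$ is arbitrary, (iii) follows.

If $h=v$, then Lemma~\ref{l:compare}(v) gives $\kappa(\omega)=\kappa(w)+o(1)$ and $\|\varphi-1\|_\infty=o(1)$, uniformly over the entrances in $\mathcal P(w)$. Then $\|f-\id\|_\infty=o(1)$ as well, and (iv) follows.
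\end{proof}

We now fix $\epsilon\le\min\{1/8,c_0/10\}$ so that \eqref{e:eps} and Lemma~\ref{l:block} hold.

\subsection{Differentiability of the prefix map}

\begin{prop}\label{p:phi}
There is an everywhere differentiable map $\phi\colon\R^d\to\R^d$, independent of $\eta$, that satisfies \eqref{e:mono}, equals $T_\one$ outside a bounded set, and has $\phi(\pi(x))=\pi(\one x)$ for every infinite word $x$. If $h=v$, then $\phi$ is $C^1$.
\end{prop}

\begin{proof}
Put $\widehat Q_\varnothing=\R^d$. For $y\in\R^d$ let $\phi(y)=\Phi_\omega(y)$, where $\omega$ is the longest entrance with $y\in\widehat Q_\omega$. This is well defined. Indeed, the cubes $\widehat Q_\omega$ of two entrances are disjoint unless one entrance is a prefix of the other, and each $\mathcal P(w)$ contains finitely many entrances.

For a root $w=z_0\st z_1\st$, Lemma~\ref{l:block}(ii) and \eqref{e:root} give $\Phi_\varnothing=S_w$ on $\widehat Q_w\subset\widehat Q_{z_0\st}$. Likewise, if $\omega$ and $\omega z\st$ are consecutive entrances in $\mathcal P(w)$, then $\Phi_\omega=S_{\omega z\st}$ on $\widehat Q_{\omega z\st}$. By Lemma~\ref{l:block}(i), each map therefore agrees with its predecessor near the boundary of its cube. Consequently
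\[
\phi=\Phi_\varnothing+\sum_{w\text{ root}}\Gamma_w,
\]
where $\Gamma_w$ is $C^1$, equals $\phi-S_w$ on $\widehat Q_w$, and is supported in $T_w((2\epsilon)^{-1}Q)$.

Inside $\widehat Q_w$, the difference $\phi-\Phi_w$ is $\frac43$-Lipschitz. It vanishes off the cubes $\widehat Q_{wz\st}$ with $|z|=k(w)-1$, which have diameter $O(2^{-k(w)}\ell(w))$. Together with Lemma~\ref{l:block}(iii), this yields
\begin{equation}\label{e:bump}
\|\Gamma_w\|_\infty=o(\ell(w))\qquad\text{as }k(w)\to\infty.
\end{equation}

If $y$ is interior to $\widehat Q_w$ for some root $w$, then $\phi$ is $C^1$ near $y$, and $D\phi(y)=D\Phi_\omega(y)$ for some entrance $\omega$. Otherwise $y$ has distance at least $\ell(w)$ from the support of $\Gamma_w$, for every $w$. Let $y'\to y$, with $y'$ in the support of some $\Gamma_w$. Then $\ell(w)\le|y'-y|\to0$, so $k(w)\to\infty$, and \eqref{e:bump} gives $|\Gamma_w(y')|=o(|y'-y|)$. Hence $\phi$ is differentiable at $y$, with $D\phi(y)=D\Phi_\varnothing(y)$. In both cases \eqref{e:mono} holds.

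If $h=v$, then $\|D\Gamma_w\|_\infty\to0$ by Lemma~\ref{l:block}(iv). The supports are disjoint, so the series converges in $C^1$.

Finally, let $x$ be an infinite word and $\omega$ the longest entrance that is a prefix of $x$. Then $\phi(\pi(x))=\Phi_\omega(\pi(x))$. If the remaining letters of $x$ all lie in $\Omega$, Lemma~\ref{l:block}(ii) shows that this point is $\pi(\one x)$. Otherwise $x$ begins with $\omega zc$, where $z\in\Omega^*$ and $c\in\{\st,\ci\}$, and $\phi(\pi(x))=S_{\omega zc}(\pi(x))$. No prefix $\tau$ of $x$ with $|\tau|\ge|\omega zc|$ is active. So $S_\tau=S_{\omega zc}$ for all such $\tau$, by Lemma~\ref{l:compare}(i). Thus $\phi(\pi(x))\in S_\tau(Q_\tau)=Q_{\one\tau}$ for all such $\tau$, as required.
\end{proof}

\subsection{The proof of Proposition~\ref{p:two}}

Let $\lambda_0=r_h/2$ and $\gamma_0=1-r_h$ be the values of $\lambda$ and $\gamma$ in the initial state. Put
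\[
\widetilde\phi=\phi-(1-\lambda_0)\one,\qquad X=\widetilde\phi(\E)\subset\lambda_0Q,\qquad Y=T_\ci^{-1}(\E\cap Q_\ci)\subset Q,\qquad V=J/4.
\]
The words $\st$ and $\ci\st$ lead back to the initial state, and all letters of $\Omega$ lead to the same state. So Proposition~\ref{p:phi} gives the disjoint unions
\begin{equation}\label{e:decomp}
\E=\bigcup_{\ii\in\Omega}\ii\bigl(X+(1-\lambda_0)\one\bigr)\cup T_\st(\E)\cup T_\ci(Y),\qquad Y=(\eta\E+\ee/2)\cup V(Y).
\end{equation}
We line up the parts of $\E$ so that one contraction carries each part to the next.

Let $R=\epsilon/\eta$, which we make large by taking $\eta$ small. Let $\vartheta=(5/6)^{1/M}$, and let $x_n=(-4)^{M+1-n}\ee/2$ for $1\le n\le M+1$, so that $Vx_n=x_{n+1}$. Define
\[
F_n=Rx_n+\vartheta^nJ^{n-1}X\quad(1\le n\le M),\qquad F_{M+1}=Rx_{M+1}+\epsilon\E,
\]
\[
F=F_1\cup\dots\cup F_M\cup RY=F_1\cup\dots\cup F_{M+1}\cup V(RY).
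\]
For large $R$ these unions are disjoint.

We need a radial interpolation. Given $\alpha,\beta>0$ and a ball centred at $0$, there is a smooth diffeomorphism of $\R^d$ that equals $\alpha\,\id$ on the ball, equals $\beta\,\id$ outside a larger ball, and has Lipschitz constant at most $\max\{\alpha,3\beta/2\}$. One may take $y\mapsto e^{\xi(\log|y|)}y$, where $\xi$ passes monotonically from $\log\alpha$ to $\log\beta$ and $|\xi'|\le1/2$.

{\it Step 1: the map $\psi_1$.} For $n<M$, radial interpolation gives a smooth bi-Lipschitz contraction $U_n$ that equals $\vartheta J$ on $Q$ and equals $V$ outside a bounded set. Next, the map $y\mapsto\epsilon\widetilde\phi^{-1}(\vartheta^{-M}Jy)$ has Lipschitz constant at most $12\epsilon/(5c_0)<1/4$, and it is a positive multiple of $J$ outside a bounded set. Interpolating further out, we obtain a differentiable bi-Lipschitz contraction $U_M$ that equals this map on $Q$ and equals $V$ outside a bounded set.

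The maps $U_n$ do not depend on $R$. So for large $R$ we may define
\[
\psi_1(Rx_n+y)=Rx_{n+1}+U_n(y)\qquad(1\le n\le M)
\]
for $y$ in a fixed large ball, and $\psi_1=V$ elsewhere. In particular $\psi_1=V$ on $RQ$. This map is the composition of $V$ with bi-Lipschitz homeomorphisms supported in disjoint balls, so it is bi-Lipschitz. It is differentiable with $\sup\|D\psi_1\|<1$, so it is a contraction. We have $\psi_1(F_n)=F_{n+1}$ for $n\le M$, where the case $n=M$ uses that $M$ is even. Also $\psi_1(RY)=V(RY)$. Hence $\psi_1(F)=F\setminus F_1$.

{\it Step 2: a bi-Lipschitz $C^1$ diffeomorphism $\Psi$ with $\Psi(F)=\E$ and Lipschitz constant at most $6/5$.} Enumerate $\Omega$ as $\ii_1,\dots,\ii_M$ so that $\det\ii_n=(-1)^{n-1}$. For $n\le M$ let $O_n=\ii_nJ^{n-1}\in SO(d)$ and $y_n=2\ii_n$. Let $O_{M+1}=I$ and $y_{M+1}=\one$. There is a smooth diffeomorphism $\Theta$ of $\R^d$, equal to the identity on $\frac14Q$ and outside a compact set, such that
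\[
\Theta(x_n+y)=y_n+O_ny\qquad\text{for small $y$ and }1\le n\le M+1.
\]
For $d\ge2$ this holds because $\R^d\setminus\frac14Q$ and $SO(d)$ are connected, so small balls can be moved one at a time and then rotated. For $d=1$ it holds because $(x_1,x_2,x_3)=(8,-2,\frac12)$ and $(y_1,y_2,y_3)=(2,-2,1)$ are ordered in the same way, relative to each other and to $\frac14Q$.

Choose $t\in(0,\frac12]$ so that $t\Theta$ is $1$-Lipschitz, and consider $x\mapsto tR\,\Theta(x/R)$. It is a similarity of ratio $t$ on a ball of radius comparable to $R$ about each $Rx_n$. For large $R$, radial interpolation changes this ratio on $Rx_n+Q$ to $\vartheta^{-n}$ if $n\le M$, and to $1$ if $n=M+1$. The resulting bi-Lipschitz diffeomorphism $\Psi_1$ has Lipschitz constant at most $6/5$, and
\[
\Psi_1(F)=\bigcup_{\ii\in\Omega}\ii(X+2tR\one)\cup(\epsilon\E+tR\one)\cup\tfrac14tR\,JY.
\]
For large $R$ there is an increasing bi-Lipschitz $C^1$ diffeomorphism $q$ of $\R$, with $q'\le1$, that maps the four intervals with
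\[
\text{centres }-2tR,\ 0,\ tR,\ 2tR\quad\text{and radii }\lambda_0,\ tR/4,\ \epsilon,\ \lambda_0
\]
affinely onto the four intervals with
\[
\text{centres }\lambda_0-1,\ 2\delta_0-\gamma_0,\ \gamma_0-2\delta_0,\ 1-\lambda_0\quad\text{and radii }\lambda_0,\ \epsilon\delta_0,\ \epsilon\delta_0,\ \lambda_0.
\]
Indeed, the four prescribed derivatives are at most $1$, and the three gaps are shortened. By \eqref{e:decomp}, the map $\Psi=(q\times\dots\times q)\circ\Psi_1$ has the required properties.

{\it Step 3: the map $\psi_0$.} Put $\psi_0=Rx_1+\vartheta\,\widetilde\phi\circ\Psi$. This map is differentiable and bi-Lipschitz, its Lipschitz constant is at most $\frac23\cdot\frac65<1$, and $\psi_0(F)=F_1$. Thus $F$ is the disjoint union of $\psi_0(F)$ and $\psi_1(F)$. If $h=v$, then $\phi$ and $\phi^{-1}$ are $C^1$, and hence so are $\psi_0$ and $\psi_1$. \qed

\section{The dimensions of $\E$}\label{S-5}

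\subsection{Counting estimates}

For $0<\rho<1$ let $\Lambda(\rho)=\{\omega:\ell(\omega)\le\rho<\ell(\omega^-)\}$. The corresponding cubes cover $\E$, and a cube has at most $M+2$ children. Hence, for every word $\omega$,
\begin{equation}\label{e:cover}
N_\rho(\E\cap Q_\omega)\lesssim1+\#\{\tau:\ell(\omega\tau)>\rho\}.
\end{equation}

Let $n(\omega)$ be the number of letters of $\omega$ that lie in $\Omega$. Let $G(\omega)$ be the last coordinate of the state of $\omega$, with $G(\omega)=0$ in state $\dagger$. Let $b(\omega)$ be the product of a factor $\epsilon e^{-\sqrt j}$ for each $\st$ or $\ci$ read in an ordinary state $(m,k,j,G)$, and a factor $1/4$ for each letter read in state $\dagger$.

\begin{lem}\label{l:count}
There is $C>0$ such that the following hold for all $n\ge0$.
\begin{itemize}
\item[(i)] $\sum_{n(\omega)=n}b(\omega)^s\le CM^n$ for every $s\ge h$.
\item[(ii)] If $n(\omega)=n$, then $\ell(\omega)\le e^{G(\omega)}r_h^n\,b(\omega)$.
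\item[(iii)] If $n(\omega)=n$, then $\ell(\omega)\le e^{Cn^{2/3}}r_v^n\,b(\omega)$.
\item[(iv)] If $n(\omega)=n\le L_i^3$, then $\ell(\omega)\le e^{CL_i^2}r_u^n\,b(\omega)$.
\end{itemize}
\end{lem}

\begin{proof}
A word splits uniquely into complete blocks $z\ci^t\st$, followed by one incomplete block $z\ci^t$, where $z\in\Omega^*$ and $t\ge0$. A complete block contributes $\epsilon e^{-\sqrt{|z|}}4^{-t}$ to $b(\omega)$, and the incomplete block contributes at most $4^{-t}$. Fix the pairs $(|z|,t)$ of the complete blocks and the value of $t$ in the incomplete block. At most $M^n$ words with $n(\omega)=n$ have these data. By \eqref{e:eps}, the words with $i$ complete blocks therefore contribute at most $M^n2^{-i}\sum_t4^{-th}$ to the sum in (i). Summing over $i$ proves (i).

Part (ii) follows by induction on $|\omega|$. A letter of $\Omega$ multiplies $\ell$ by at most $r_he^g$ and adds $g$ to $G$. A punctual star multiplies $\ell$ by $\epsilon\delta_j\le\epsilon e^{-\sqrt j}$ and preserves $G$. A reset read in an ordinary state multiplies $\ell$ by $\epsilon\sigma_\ci\le\epsilon e^{-\sqrt j}e^{-G}$ and replaces $G$ by $0$. A letter read in state $\dagger$ multiplies $\ell$ by at most $1/4$ and leaves $G=0$.

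For (iii) and (iv) we estimate $G(\omega)$, and we may assume $n\ge1$. This number is the sum of $g$ over the letters of $\Omega$ that are not followed by any reset. Along this final part of $\omega$ the coordinate $k$ drops by one at each star, so each pair $(k,j)$ occurs at most once. Each positive value of $k$ that occurs is the number of letters of $\Omega$ in the preceding block. These values are distinct and have sum at most $n$, so there are at most $\sqrt{2n}$ of them. Hence at most $\sqrt{2n}\log n=O(n^{2/3})$ of the letters have $k-\log k\le j<k$. These have $g\le\log(1/r_h)$. Every other letter has $g=0$ or $g\le\log(r_{s(k)}/r_h)$. Now (iii) follows from (ii).

If $n\le L_i^3$, then all values of $k$ are less than $L_{i+1}$. So $g\ne0$ and $s(k)\ne u$ force $j<k\le2L_i$. This happens for at most $4L_i^2$ letters, and (iv) follows.
\end{proof}

\begin{lem}\label{l:moran}
Let $0<s<t$. Let $\tau$ be an ordinary word such that $\lambda\ge\theta_jr_t$ in the state of $\tau z$ for every $z\in\Omega^*$. Then
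\[
N_\rho(K_\tau\cap B(y,R))\gtrsim(R/\rho)^s\qquad\text{for all }y\in K_\tau,\ 0<R\le\ell(\tau),\ \rho>0,
\]
with a constant depending only on $s$, $t$ and $d$.
\end{lem}

\begin{proof}
We may assume $\rho<R$. All ratios $\lambda$ are at least $r_t/2$, so $B(y,R)$ contains a cube $Q_{\tau z}$, $z\in\Omega^*$, with $\ell(\tau z)\gtrsim R$. For each $n$, this cube contains $M^n$ disjoint cubes that meet $K_\tau$ and have side at least
\[
\ell(\tau z)\,r_t^n\,\theta_0\cdots\theta_{n-1}\gtrsim Rr_s^n.
\]
Here we used that $\theta_j$ increases to $1$ and $r_s<r_t$. Choose $n$ with $r_s^{n+1}<\rho/R\le r_s^n$, and note that $M^n=r_s^{-ns}$.
\end{proof}

\subsection{Hausdorff dimension of $\E$}

\begin{prop}\label{p:H}
$\hdim\E=h$.
\end{prop}

\begin{proof}
On $\Omega^*$ we have $\lambda=\theta_jr_h$. So Lemma~\ref{l:moran} and \eqref{e:order} give $\hdim\E\ge\hdim K_\varnothing\ge\ldim K_\varnothing\ge h$.

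We claim that $\liminf G<\infty$ along the prefixes of every infinite word. If there are infinitely many resets, then $G=0$ infinitely often. Otherwise there are also only finitely many punctual stars, because each lowers $k$. The word then ends in an infinite block of letters of $\Omega$, along which $g$ is eventually $0$. This proves the claim.

Let $s>h$ and $L\in\N$. By Lemma~\ref{l:count}(i) and (ii),
\[
\sum_{G(\omega)\le L}\ell(\omega)^s\le Ce^{Ls}\sum_{n\ge0}(Mr_h^s)^n<\infty.
\]
So the set of points lying in infinitely many cubes $Q_\omega$ with $G(\omega)\le L$ has zero $s$-dimensional Hausdorff measure. By the claim, these sets cover $\E$ as $L$ ranges over $\N$. Hence $\hdim\E\le s$.
\end{proof}

\subsection{Lower and upper box dimensions of $\E$}

\begin{prop}\label{p:B}
$\lbdim\E=u$ and $\ubdim\E=v$.
\end{prop}

\begin{proof}
{\it Step 1: upper bounds.} For $s>v$, Lemma~\ref{l:count}(i) and (iii) give $\sum_\omega\ell(\omega)^s<\infty$. By \eqref{e:cover}, $N_\rho(\E)\lesssim\rho^{-s}$. Hence $\ubdim\E\le v$.

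Now let $\rho=2^{-L_i^3}$. If $\ell(\omega)>\rho$, then $n(\omega)\le L_i^3$. By \eqref{e:cover} and Lemma~\ref{l:count}(i) and (iv),
\[
N_\rho(\E)\lesssim\rho^{-u}\sum_{n(\omega)\le L_i^3}\ell(\omega)^u\lesssim\rho^{-u}L_i^3e^{CuL_i^2}=\rho^{-u-o(1)}
\]
as $i\to\infty$. Hence $\lbdim\E\le u$.

{\it Step 2: lower bounds.} For an integer $L\ge k_0$ consider the countdowns
\[
\omega=z_{2L}\,\st\,z_{2L-1}\,\st\cdots\st\,z_L,\qquad z_j\in\Omega^j.
\]
There are $M^n$ of them, where $n=3L(L+1)/2$, and their cubes are disjoint. The first star is read with $G=0$ and all the others are punctual. So each star contributes a factor at least $\epsilon\delta_{2L}$ to $\ell(\omega)$.

For $L<k<2L$, the letters of $z_{k-1}$ are read in states $(k+1,k,j,G)$. Those with $j<k-\log k$ contribute $\theta_jr_{s(k)}$. There remain $O(L\log L)$ letters of $\Omega$, and each contributes at least $r_h/(4L)$. Also $\prod_{j<2L}\theta_j\ge e^{-O(\sqrt L)}$. If $s\in\{u,v\}$ satisfies $s(k)\ge s$ for all $k\in[L,2L]$, we conclude that
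\[
\ell(\omega)\ge\rho_L\coloneqq r_s^ne^{-C'L^{3/2}}
\]
for a constant $C'$. Therefore $N_{\rho_L}(\E)\gtrsim M^n=\rho_L^{-s+o(1)}$.

Taking $s=v$ and $L=L_i$ gives $\ubdim\E\ge v$. The choice $s=u$ is allowed for every $L$, and then $\log\rho_{L+1}/\log\rho_L\to1$. Since $N_\rho(\E)$ is monotone in $\rho$, this gives $\lbdim\E\ge u$.
\end{proof}

\subsection{Assouad and lower dimensions of $\E$}

\begin{prop}\label{p:AL}
$\adim\E=a$ and $\ldim\E=l$.
\end{prop}

\begin{proof}
{\it Step 1: $\adim\E\le a$.} We may assume $a<d$. Let $s>a$. If $\omega$ is ordinary and $\omega\tau$ is a word, then $\tau$ is a word. Since $\lambda\le r_a$ and $(\delta_j)$ decreases, $\ell(\omega\tau)\le\ell(\omega)r_a^{n(\tau)}b(\tau)$. Lemma~\ref{l:count}(i) gives
\[
\sum_\tau\ell(\omega\tau)^s\lesssim\ell(\omega)^s.
\]
The same bound holds when $\omega$ has state $\dagger$, as one sees by summing over the words $\omega\ci^t$ and the extensions of the ordinary words $\omega\ci^t\st$. By \eqref{e:cover}, $N_\rho(\E\cap Q_\omega)\lesssim(R/\rho)^s$ whenever $\omega\in\Lambda(R)$ and $\rho<R$. It remains to show that a ball $B(x,R)$ meets only $O(1)$ cubes $Q_\omega$ with $\omega\in\Lambda(R)$.

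The sets $W_\tau=Q_\tau\setminus\bigcup_cQ_{\tau c}$ are pairwise disjoint. So it suffices to show that, for each such $\omega$ and $\tau=\omega^-$, the set $W_\tau$ has volume $\gtrsim R^d$ within distance $O(R)$ of $x$.

If $\tau$ has state $\dagger$, then $R<\ell(\tau)\le R/\eta$ and $W_\tau$ fills more than half of $Q_\tau$. Suppose that $\tau$ is ordinary. By \eqref{e:attach}, some vertex $y$ of the central cube of $Q_\tau$ is within $O(R)$ of $x$. Since $\gamma\ge1-2r_a>0$, the central cube has a subcube $Q'$ with vertex $y$ and side $R'=(1-2r_a)R$. The interior of $Q'$ misses all $Q_{\tau\ii}$. A satellite $Q_{\tau c}$ has side $2\epsilon\sigma_c\ell(\tau)$, and its distance from $y$ in the maximum norm is at least $\sigma_c\ell(\tau)$. So if it meets $Q'$, its side is at most $2\epsilon R'\le R'/4$. Hence $W_\tau$ fills at least half of $Q'$.

{\it Step 2: $\ldim\E\ge l$.} We may assume $l>0$. Let $x\in\E$ and $0<R<1$. Take $\omega\in\Lambda(R)$ with $x\in Q_\omega$. If $\omega^-$ is ordinary, let $\tau=\omega^-$; otherwise let $\tau=\omega^-\st$. In both cases $\tau$ is ordinary, $\ell(\tau)\ge\eta R$, and some $y\in K_\tau$ satisfies $|x-y|\lesssim R$. The last assertion follows from \eqref{e:attach} in the first case, and from $\ell(\omega^-)\le R/\eta$ in the second.

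Thus $B(y,\eta R)\subset B(x,C'R)$ for a constant $C'$. By \eqref{e:bounds}, Lemma~\ref{l:moran} applies with $t=l$. It gives $N_\rho(\E\cap B(x,C'R))\gtrsim(R/\rho)^s$ for every $s\in(0,l)$ and $\rho>0$, as required.

{\it Step 3: the opposite inequalities.} For large $k$ let $n=\lfloor\log k\rfloor$ and $\omega=\one^k\st\one^k\st\one^{k-n}$. The state of $\omega$ has the form $(k,k,k-n,G)$. By \eqref{e:p}, the next $n$ letters of $\Omega$ have ratios $\theta_jq_k$, $k-n\le j<k$. Here $q_k=r_a$ for even $k$, and $q_k=\max\{r_l,r_h/k\}$ for odd $k$. Put $\rho=\ell(\omega\one^n)$.

For even $k\to\infty$ we have $\ell(\omega)/\rho=(r_a+o(1))^{-n}$ and $N_\rho(\E\cap Q_\omega)\gtrsim M^n$. Hence $\adim\E\ge a$.

For large odd $k$, every satellite $Q_{\omega zc}$ with $z\in\Omega^*$ and $|z|<n$ satisfies
\[
\ell(\omega zc)\le\ell(\omega)\delta_{k-n}\le\ell(\omega)\Bigl(\frac{r_h}{2k}\Bigr)^n\le\rho.
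\]
There are at most $2M^n$ such satellites. Together with the cubes $Q_{\omega z}$, $z\in\Omega^n$, they cover $\E\cap Q_\omega$. Let $y=T_\omega(\gamma\one)\in\E$ and $R=\ell(\omega\one)$. Then $B(y,R)\subset Q_\omega$, so
\[
N_\rho(\E\cap B(y,R))\lesssim M^n,\qquad\text{while}\qquad R/\rho\ge q_k^{1-n}.
\]
Since $n\to\infty$ and $q_k\to r_l$, we get $\ldim\E\le\lim\log M/\log(1/q_k)=l$. This includes the case $l=0$.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:C1} and Corollary~\ref{c:dyn}}\label{S-6}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (i). Propositions~\ref{p:H}, \ref{p:B} and~\ref{p:AL} give $\Dim\E=(l,h,u,v,a)$. By Proposition~\ref{p:two} and bi-Lipschitz invariance, (iii) holds, with $C^1$ maps if $h=v$. Clearly (iii) implies (ii).

Assume (ii). In view of \eqref{e:order}, we only need to show that $h>0$, which is standard. For large $n$, all images of $F$ under $n$-fold compositions of the maps have diameter less than a third of the diameter of $F$. So two of these images are disjoint. The two corresponding compositions form a strongly separated IFS whose attractor lies in $F$, and each has lower Lipschitz constant at least $A^n$. By \cite[Proposition~9.7]{Falconer2014}, such an attractor has Hausdorff dimension at least the solution $s>0$ of $2A^{ns}=1$.
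\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C1}]
Feng and Hu \cite[Theorem~8.1]{FenHu09} proved that the Hausdorff, lower box and upper box dimensions coincide for the attractor of every weakly conformal $C^1$ IFS, with no separation assumption. Every $C^1$ bi-Lipschitz IFS on $\R$ is of this kind. Together with Theorem~\ref{t:main}, this proves necessity. Sufficiency is the last assertion of Theorem~\ref{t:main} with $d=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dyn}]
Take $\psi_0$, $\psi_1$ and $F$ from Theorem~\ref{t:main}(iii), and let $10\delta$ be the distance between $\psi_0(F)$ and $\psi_1(F)$. Choose smooth functions $\chi_i$ that equal $1$ on the $2\delta$-neighbourhood of $\psi_i(F)$ and vanish outside its $3\delta$-neighbourhood. Let $f=\chi_0\psi_0^{-1}+\chi_1\psi_1^{-1}$, and let $U$ be the open $\delta$-neighbourhood of $F$. Then $f$ is Lipschitz and differentiable everywhere, and it equals $\psi_i^{-1}$ on the $2\delta$-neighbourhood of $\psi_i(F)$. Properties (i)--(iii) follow, with $1/c$ the larger of the Lipschitz constants of $\psi_0$ and $\psi_1$.
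\end{proof}

\end{document}
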